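# Plane quartics and "Chazy-type" second-degree difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** By iterating the addition law on the curves that lie over lines in a double plane, we derive a second-order second-degree difference equation which depends on an arbitrary quartic polynomial in two variables. For a generic quartic it has eight free parameters and is a σ-form of Sakai's elliptic Painlevé equation. Its continuum limit is the master equation of Cosgrove and Scoufis, which contains the σ-forms of all six Painlevé equations. A special quartic gives a four-parameter $q$-analogue of Okamoto's equation. We present $2\times2$ isomonodromic deformation problems for the elliptic and the $q$-difference equation.

## 1. Introduction

Discrete Painlevé equations of the first degree are organised by Sakai's classification [22]. At its top stands the elliptic Painlevé equation, for which a geometric description [13] and Lax pairs [20, 23] are known.

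For differential equations there is also a theory of the second degree, begun by Chazy [3, 4] and continued by Bureau [2] and by Cosgrove and Scoufis [7]. Its central object is the master equation SD-I of [7],

$$g(t)^2(\sigma'')^2=-4\,T(\sigma',\,t\sigma'-\sigma).\tag{1.1}$$

Here $T(X,Y)$ is any polynomial of degree three, and $g(t)$ is its cubic part evaluated at $(1,t)$. Equation (1.1) contains the σ-forms [11] of all six Painlevé equations. Okamoto's equation for $P_{\rm VI}$ [17] is the case

$$T=XY(Y-X)+A_1X^2+A_2Y+A_3X+A_4 .\tag{1.2}$$

Much less is known about difference equations of the second degree. Estévez and Clarkson [9] gave an additive example. Further additive examples, the "discrete σ-forms", arise for Hankel determinants [5, 6, 15], where the shift acts on a parameter of a differential Painlevé equation. Field, Joshi and Nijhoff [10] obtained a second-order second-degree $q$-difference equation with a Lax pair from the lattice mKdV equation. They suggested that it might be an analogue of the second-degree form of $P_{\rm VI}$, but left its limits open, and two of its four parameters can be scaled away (see section 6). Later reductions of the same lattice equation, such as [16, 18], led to equations of the first degree. We know of no σ-form of a multiplicative or elliptic Painlevé equation, and of no discrete counterpart of (1.1) as a whole.

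The main result of this letter is such a counterpart, equation (2.7), in which the cubic $T$ is replaced by a quartic $Q$. A first-degree relation, (2.9), specifies which root is taken at each step. With this choice of root we prove the following.

1. For generic $Q$ the equation has eight parameters, besides the step and the independent variable. It is birationally equivalent to Sakai's elliptic Painlevé equation, with all the parameters of the latter free (section 3).
2. It is the compatibility condition of an explicit $2\times2$ Lax pair (section 4).
3. For every $T$, equation (1.1) is a continuum limit of it (section 5).
4. A special $Q$ gives a four-parameter $q$-difference equation, (4.8), which also has a Lax pair and tends to Okamoto's equation with arbitrary $A_1,\dots,A_4$. This is an analogue of the kind sought in [10].

## 2. Derivation of the second-degree equation

Let $Q(X,Y)$ be a complex polynomial of degree four without repeated factors. Write its quartic part as $\varepsilon^2G(X,Y)$, where the constant $\varepsilon\ne0$ is included for later use. Let $t(z)$ be a nonconstant solution of $t'^2=G(1,t)$, so that in general $t$ is an elliptic function. Fix a step $h$ and put

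$$p_n=p_0+nh,\qquad t_n=t(p_n),\qquad s_n=\varepsilon\,t'(p_n).\tag{2.1}$$

We take $p_0$ and $h$ generic, so that $t_n$ is finite, $s_n\neq0$ and $t_{n+1}\ne t_n$.

The dependent variable is $\sigma_n$. The analogues of $\sigma'$ and $t\sigma'-\sigma$ are

$$X_n=\frac{\sigma_{n+1}-\sigma_n}{t_{n+1}-t_n},\qquad Y_n=t_nX_n-\sigma_n=t_{n+1}X_n-\sigma_{n+1}.\tag{2.2}$$

Thus $(X_{n-1},Y_{n-1})$ and $(X_n,Y_n)$ both lie on the line $\ell_n:\ Y=t_nX-\sigma_n$. On this line $Q$ has leading coefficient $s_n^2$, and we write

$$Q(X,t_nX-\sigma_n)=B_n(X)^2+b_nX^2+c_nX+d_n,\qquad B_n(X)=X(s_nX+a_n).\tag{2.3}$$

This determines $a_n,b_n,c_n,d_n$ as polynomials in $\sigma_n$. We abbreviate

$$S_n=X_n+X_{n-1},\qquad \Sigma_n=s_nS_n+a_n,\qquad r_n=s_nc_n-a_nb_n .$$

We assume that $r_n$ does not vanish identically in $\sigma_n$. This holds for generic $Q$ and in the examples below.

Let $V$ be the surface $w^2=Q(X,Y)$, and let a star denote the involution $w\mapsto-w$. Over a generic line $\ell_n$ lies a smooth curve $\Gamma_n$ of genus one. It has two points at infinity, $P_n$ and $P_n^*$, at which $w/X^2$ tends to $s_n$ and $-s_n$ respectively.

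We define a birational map $R_{n-1}\mapsto R_n=(X_n,Y_n,w_n)$ of $V$ as follows. Take the line $\ell_n$ of slope $t_n$ through $(X_{n-1},Y_{n-1})$, and impose the linear equivalence

$$R_n+P_n^*\sim R_{n-1}+P_n\qquad\text{on }\Gamma_n .\tag{2.4}$$

For a fixed line this is the classical step in the continued fraction of the square root of a quartic, see [19]. Here the line turns at every step.

Since $R_{n-1}+R_{n-1}^*\sim P_n+P_n^*$, relation (2.4) says that $R_n+R_{n-1}^*\sim2P_n$. The function $w+B_n(X)$ has a double pole at $P_n$ and no other pole. It therefore takes the same value at $R_n$ and at $R_{n-1}^*$:

$$w_n+B_n(X_n)=-w_{n-1}+B_n(X_{n-1})=:\gamma_n .\tag{2.5}$$

By (2.3), $X_n$ and $X_{n-1}$ are the two roots of

$$(b_n+2s_n\gamma_n)X^2+(c_n+2a_n\gamma_n)X+d_n-\gamma_n^2=0 .$$

The formula for the sum of the roots gives

$$\gamma_n=-\frac{b_nS_n+c_n}{2\Sigma_n},\qquad\text{hence}\qquad b_n+2s_n\gamma_n=-\frac{r_n}{\Sigma_n},\qquad c_n+2a_n\gamma_n=\frac{r_nS_n}{\Sigma_n}.\tag{2.6}$$

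The formula for their product then gives

$$\boxed{\ \big[\,b_n(X_n+X_{n-1})+c_n\big]^2=4\,\Sigma_n\big[\,r_nX_nX_{n-1}+d_n\Sigma_n\big]\ }\tag{2.7}$$

In view of (2.2), this is a relation between $\sigma_{n-1},\sigma_n,\sigma_{n+1}$ which is quadratic in each of $\sigma_{n\pm1}$. It is the equation announced in the introduction.

The derivation can be reversed. Let $\sigma_n$ be any sequence with $\Sigma_n\neq0$, define $\gamma_n$ by (2.6), and let $\mathcal E_n$ be the left side of (2.7) minus the right side. For $j=n$ and $j=n-1$ we have $X_j^2-S_nX_j=-X_nX_{n-1}$, so (2.3) and (2.6) give

$$\big(\gamma_n-B_n(X_j)\big)^2-Q(X_j,Y_j)=\gamma_n^2-d_n-\frac{r_nX_nX_{n-1}}{\Sigma_n}=\frac{\mathcal E_n}{4\Sigma_n^2}.\tag{2.8}$$

Hence a solution of (2.7) defines, through (2.5), points $R_{n-1}$ and $R_n$ of $V$ which are rational in $\sigma_{n-1},\sigma_n,\sigma_{n+1}$ and satisfy (2.4). The values of $w_n$ obtained at steps $n$ and $n+1$ agree up to sign. They are equal precisely when

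$$\gamma_n+\gamma_{n+1}=B_n(X_n)+B_{n+1}(X_n).\tag{2.9}$$

This relation is of the first degree in $\sigma_{n+2}$, so it selects one root of the next equation (2.7). Thus *the generic solutions of (2.7) and (2.9) correspond birationally to the generic orbits of (2.4)*. From now on (2.7) is understood with this choice of root.

**Remarks:**

1. The equation does not factorise. By (2.8),
$$\mathcal E_n=\big[b_nS_n+c_n+2\Sigma_nB_n(X_{n-1})\big]^2-4\Sigma_n^2\,Q(X_{n-1},Y_{n-1}).$$
Its discriminant with respect to $X_n$ is therefore $16\,r_n^2\,Q(X_{n-1},Y_{n-1})$, which is not a square in $\mathbb C(\sigma_{n-1},\sigma_n)$. Factorised discriminants were used to make multi-quadratic lattice equations single-valued in [1].

2. Taken alone, (2.9) is a third-order first-degree equation which does not contain the constant term of $Q$. By (2.8) it has the first integral $\mathcal E_n/\Sigma_n^2$. In the same way, (1.1) is the integrated form of a third-order equation of the first degree.

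3. For $Q=X^2(X+2\tau)^2-8XY$ and $t_n=n$ we have $s_n=1$, $a_n=2\tau$, $b_n=-8n$, $c_n=8\sigma_n$ and $d_n=0$. Then (2.7) reads
$$2\big[\sigma_n-n(\sigma_{n+1}-\sigma_{n-1})\big]^2=(\sigma_{n+1}-\sigma_{n-1}+2\tau)(\sigma_n+2n\tau)(\sigma_{n+1}-\sigma_n)(\sigma_n-\sigma_{n-1}).$$
This is the known discrete σ-form of $P_{\rm IV}$ [15], in the normalisation of [24].

## 3. Relation to the elliptic Painlevé equation

We use the description of the elliptic Painlevé equation given by Kajiwara, Masuda, Noumi, Ohta and Yamada [13, section 4]. Take nine generic points of $\mathbb P^2$, lying on a cubic $D$, and single out two of them, $A$ and $A'$. The translation along the root formed by the difference of their exceptional classes fixes the other seven points. It acts on $A$, $A'$ and the dependent variable $R\in\mathbb P^2$ by three rules:

- $\bar A'$ is the ninth base point of the pencil of cubics through the seven points and $A$;
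- $\bar A+\bar A'=A+A'$ on $D$;
- $\bar R+\bar A'=R+A$ on the member of the pencil that passes through $R$.

Let $Q$ be generic. The closure of $V$ in $\mathbb P(1,1,1,2)$ is a del Pezzo surface of degree two, that is, the blow-up of $\mathbb P^2$ at seven points. The cubics through these points correspond to the curves lying over lines of the $(X,Y)$-plane [8, chapter 8].

Let $D$ be the curve over the line at infinity. It is $s^2=\varepsilon^2G(1,t)$, and is uniformised by $z\mapsto(t(z),\varepsilon t'(z))$. The point $P_n$ has coordinate $p_n$, and $P_n^*$ has coordinate $z_*-p_n$ for a constant $z_*$.

Now put $A=P_{n+1}$, $A'=P_n^*$ and $R=R_n$. The cubics through the seven points and $A$ are the curves over lines of slope $t_{n+1}$. Their remaining common point is $P_{n+1}^*$, so the first rule gives $\bar A'=P_{n+1}^*$. The second gives $\bar A$ the coordinate

$$p_{n+1}+(z_*-p_n)-(z_*-p_{n+1})=p_{n+2},$$

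so that $\bar A=P_{n+2}$. The third rule is (2.4) with $n$ replaced by $n+1$. Hence (2.4) is the elliptic Painlevé equation.

Conversely, start from nine generic points. Blowing up seven of them gives a double plane branched along a smooth quartic. The cubic through all nine lies over a line, which we send to infinity. The other two points are then $P_1$ and $P_0^*$, and they determine $p_0$ and $h$. This proves that *for generic $Q$, equation (2.7) is birationally equivalent to the general elliptic Painlevé equation for the translation along a root*.

Of the fifteen coefficients of $Q$, six can be removed by affine changes of $(X,Y)$ and one by scaling $w$. The remaining eight, together with $h$ and $p_0$, account for the ten moduli of nine points in the plane.

**Remarks:**

1. The subgroup $W(E_7)$ fixing the root acts only by changing the way in which $V$ is blown down to $\mathbb P^2$. It leaves $Q$, $t_n$ and $\sigma_n$ unchanged, just as Okamoto's equation is invariant under $W(D_4)$. The level curves of $\sigma_n$ form a pencil of cubics, as do those of the Painlevé Hamiltonians in [14].

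2. The degree growth is quadratic. Blow up $V$ at $P_1$ and $P_0^*$, with exceptional classes $E_0$ and $E_1$. Let $H$ be the class of the curve over a line, and let $\delta=H-E_0-E_1$. The level curves of $\sigma_0$ and $\sigma_1$ have classes $\delta+E_0$ and $\delta+E_1$. By the translation formula [13, section 3], those of $\sigma_m$ have class
$$\delta+E_0+m(E_1-E_0)+m(m-1)\delta .$$
Since $H\cdot\delta=2$ and $H\cdot E_j=0$, the function $\sigma_m$ has degree exactly $2(m^2-m+1)$ on the curve of initial data over a generic line.

## 4. Isomonodromic deformation problems

As in [20, 23], the spectral parameter will be a point of $D$, and the linear problem will be symmetric under an involution of $D$. The matrices below are written directly in the variables of section 2.

### Elliptic case

A generic quartic can be written as $Q=F_1^2-F_0F_2$ with generic quadratic polynomials $F_j(X,Y)$ [8, chapter 6]. Put

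$$K(x;X,Y)=F_2\,x^2+2F_1\,x+F_0,\qquad u=\frac{w-F_1}{F_2},$$

so that $K(u;X,Y)=0$ on $V$. The restriction of $u$ to $D$ is an elliptic function $x(z)$ of order two. We choose the origin of $z$ so that $x(z)$ is even, and write

$$u_n=u(R_n),\qquad f_n=x(p_n),\qquad e_n=x(z_*-p_n).$$

The conic $K(x(z);X,Y)=0$ has asymptotes of slopes $t(z)$ and $t(-z)$. Let $(X^c,Y^c)$ be its centre, and let $k$ be the coefficient of $Y^2$ in $K$. Then

$$K(x(z);X,Y)=k\,\big[\Lambda_z\Lambda_{-z}-N(z)\big],\qquad \Lambda_z(X,Y)=Y-Y^c-t(z)(X-X^c).\tag{4.1}$$

The function $N(z)$ is even and independent of $n$. It is not identically zero. Otherwise all these conics would be line pairs, and $Q$ would restrict to a square on infinitely many lines, which is impossible for an irreducible quartic.

On the line $\ell_n$ we have

$$K(x;X,t_nX-\sigma_n)=\kappa_n(x-e_n)(x-f_n)X^2+l_n(x)X+m_n(x),$$

where $\kappa_n(f_n-e_n)=2s_n$. We show in the appendix that, as a consequence of (2.4), this polynomial equals

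$$\kappa_n(x-e_n)(x-f_n)\det\big(X-\boldsymbol X_n(x)\big),\tag{4.2}$$

where

$$\boldsymbol X_n(x)=\begin{pmatrix}X_n&0\\0&X_{n-1}\end{pmatrix}+\boldsymbol U_n(x)\,\boldsymbol C^n,\qquad \boldsymbol U_n(x)={\rm diag}\left(\frac{x-u_n}{x-e_n},\ \frac{x-u_{n-1}}{x-f_n}\right).$$

The matrix $\boldsymbol C^n$ is independent of $x$. It is determined by $C^n_{21}=1$ and

$$C^n_{11}=\frac{l_n(e_n)}{2s_n(e_n-u_n)},\qquad C^n_{22}=\frac{-\,l_n(f_n)}{2s_n(f_n-u_{n-1})},\qquad \det\boldsymbol C^n=\frac{K(e_n;X_{n-1},Y_{n-1})}{\kappa_n(e_n-u_n)(e_n-u_{n-1})}.\tag{4.3}$$

With $x=x(z)$, the Lax matrices are

$$\boldsymbol L_n(z)=\Lambda_z(\boldsymbol X_n,\,t_n\boldsymbol X_n-\sigma_n)=\begin{pmatrix}\Lambda_z(R_n)&0\\0&\Lambda_z(R_{n-1})\end{pmatrix}+\big(t_n-t(z)\big)\,\boldsymbol U_n(x)\,\boldsymbol C^n,\tag{4.4a}$$

$$\boldsymbol M_n(z)=\begin{pmatrix}\varrho_nC^n_{11}-C^{n+1}_{22}&\varrho_nC^n_{12}\\1&0\end{pmatrix},\qquad \varrho_n(z)=\frac{(t_n-t(z))(x-f_{n+1})}{(t_{n+1}-t(z))(x-e_n)} .\tag{4.4b}$$

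The linear system is

$$\phi_n(z-h)=\boldsymbol L_n(z)\phi_n(z),\qquad \phi_{n+1}(z)=\boldsymbol M_n(z)\phi_n(z),$$

and its compatibility condition is

$$\boldsymbol L_{n+1}(z)\,\boldsymbol M_n(z)=\boldsymbol M_n(z-h)\,\boldsymbol L_n(z).\tag{4.5}$$

We verify (4.5) along the orbits of (2.4) in three steps.

*First step.* By (4.2) and the Cayley–Hamilton theorem, $K(x;\boldsymbol X_n,t_n\boldsymbol X_n-\sigma_n)=0$. By (4.1) this says that

$$\boldsymbol L_n(z)\boldsymbol L_n(-z)=N(z)\,\boldsymbol 1\qquad\text{for every }n.\tag{4.6}$$

*Second step.* Let $\Theta(z)=\boldsymbol L_{n+1}(z)\boldsymbol M_n(z)-\boldsymbol M_n(-z)\boldsymbol L_n(z)$. The second row of $\boldsymbol L_{n+1}\boldsymbol M_n$ is

$$\big(\Lambda_z(R_n),\,0\big)+\frac{(t_{n+1}-t(z))(x-u_n)}{x-f_{n+1}}\,\varrho_n\,\big(C^n_{11},\,C^n_{12}\big).$$

By the definition of $\varrho_n$, this is the first row of $\boldsymbol L_n$. So the second row of $\Theta(z)$ vanishes for all $z$. From (4.6) we obtain

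$$\boldsymbol L_{n+1}(-z)\,\Theta(z)\,\boldsymbol L_n(-z)=-N(z)\,\Theta(-z).$$

As $\boldsymbol L_n(-z)$ is invertible, the second row of $\boldsymbol L_{n+1}(-z)\Theta(z)$ vanishes. This row is the first row of $\Theta(z)$ multiplied by the $(2,1)$ entry of $\boldsymbol L_{n+1}(-z)$, which is not identically zero. Hence $\Theta=0$:

$$\boldsymbol L_{n+1}(z)\,\boldsymbol M_n(z)=\boldsymbol M_n(-z)\,\boldsymbol L_n(z).\tag{4.7}$$

*Third step.* The function $t_n-t(z)$ vanishes at $p_n$ and $z_*-p_n$. The function $x-f_{n+1}$ vanishes at $\pm p_{n+1}$, and $x-e_n$ vanishes at $\pm(z_*-p_n)$. After cancellation, $\varrho_n$ is an elliptic function of order two with zeros at $p_n$ and $-p_{n+1}$. The sum of these zeros is $-h$, so $\varrho_n(-h-z)=\varrho_n(z)$. Therefore $\boldsymbol M_n(-z)=\boldsymbol M_n(z-h)$, and (4.7) becomes (4.5).

The Lax equation also implies the evolution. Suppose that $\boldsymbol L_n$ is built from $R_n$ and its predecessor under (2.4), and $\boldsymbol L_{n+1}$ from an unrelated point and its predecessor $\tilde R_n$. We have $C^n_{12}\neq0$, since otherwise (4.2) would factorise and $\Gamma_n$ would be reducible. The $(2,2)$ entry of (4.5) then gives $u(\tilde R_n)=u(R_n)$, and the $(2,1)$ entry gives $\Lambda_z(\tilde R_n)=\Lambda_z(R_n)$ for all $z$. As $t(z)$ is not constant, $\tilde R_n=R_n$. Thus *the Lax equation (4.5) is equivalent to (2.7) with (2.9)*.

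### $q$-Difference case

Take $Q=\varepsilon^2X^2Y^2+T$, with $T$ as in (1.2). Then $t(z)=e^z$, so $t_n=t_0q^n$ with $q=e^h$, and $s_n=\varepsilon t_n$. Writing $t=t_n$ and $\sigma=\sigma(t)$, we find from (2.3) that

$$a=\frac{t-1}{2\varepsilon}-\varepsilon\sigma,\qquad b=A_1-t\sigma-\frac{(t-1)^2}{4\varepsilon^2},\qquad c=\sigma^2+A_2t+A_3,\qquad d=A_4-A_2\sigma .$$

Equation (2.7) becomes

$$\varepsilon^2\big[\,b(X_++X_-)+c\,\big]^2=\Omega\,\Big[\big(2\varepsilon^2tc-(t-1-2\varepsilon^2\sigma)\,b\big)X_+X_-+d\,\Omega\Big],\tag{4.8}$$

where

$$X_\pm=\frac{\sigma(q^{\pm1}t)-\sigma(t)}{(q^{\pm1}-1)\,t},\qquad \Omega=t-1+2\varepsilon^2\big(tX_++tX_--\sigma\big).$$

The constant $\varepsilon$ can be given any nonzero value by rescaling $\sigma$ and the $A_j$. This leaves the four parameters $A_1,\dots,A_4$.

For the Lax pair we take the $A_j$ generic, so that $Q$ is irreducible. It is quadratic in each of $X$ and $Y$. Let $\xi_1\neq\xi_2$ be two roots of its discriminant with respect to $Y$. Each $Q(\xi_j,Y)$ is the square of a linear polynomial. By interpolation there is a bilinear polynomial $F_1=\mu XY+\cdots$ with $F_1(\xi_j,Y)^2=Q(\xi_j,Y)$. Put

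$$F_2=(X-\xi_1)(X-\xi_2),\qquad F_0=(F_1^2-Q)/F_2 .$$

Then $F_0=\nu Y^2+\cdots$ is a polynomial in $Y$ alone, with $\nu=\mu^2-\varepsilon^2$. We have $\nu\neq0$, because the coefficient $\varepsilon^2X^2+X$ of $Y^2$ in $Q$ is not a square.

The quadratic part of $K$ is now $\nu(Y-t_+X)(Y-t_-X)$, and

$$t_+=\frac{x}{\varepsilon-\mu},\qquad t_-=\frac{-x}{\varepsilon+\mu},\qquad f_n=(\varepsilon-\mu)t_n,\qquad e_n=-(\varepsilon+\mu)t_n .$$

We take $x$ itself as the spectral parameter, and replace $t(z)$ and $t(-z)$ by $t_+$ and $t_-$ in (4.1) and (4.4). The appendix, the first two steps and the converse above apply without change. In place of the third step we compute $\varrho_n$ for the two slopes:

$$\varrho_n^+(x)=\frac{x-f_n}{x-e_n},\qquad \varrho_n^-(x)=\frac{x-f_{n+1}}{x-e_{n+1}}=\varrho_n^+(x/q).$$

Let $\boldsymbol L_n(x)$ and $\boldsymbol M_n(x)$ be the matrices (4.4) formed with $t_+$. They are rational in $x$, and (4.7) reads

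$$\boldsymbol L_{n+1}(x)\,\boldsymbol M_n(x)=\boldsymbol M_n(x/q)\,\boldsymbol L_n(x).$$

So (4.8) is the compatibility condition of $\phi_n(x/q)=\boldsymbol L_n(x)\phi_n(x)$ and $\phi_{n+1}(x)=\boldsymbol M_n(x)\phi_n(x)$.

## 5. Continuum limit

Let $T$ be any polynomial of degree three, and let $G$ be any nonzero binary quartic form. Put

$$Q=T+\varepsilon^2G,\qquad \varepsilon=ih/2 ,$$

and let $h\to0$ with $z=p_0+nh$ fixed. We work on a segment of the $z$-plane on which $t$ is finite and $t'\,g(t)\neq0$.

The coefficient of $X^3$ in (2.3) gives $2s_na_n=g(t_n)-\varepsilon^2\sigma_nG_Y(1,t_n)$. Hence

$$\frac1{\Sigma_n}=\frac{2s_n}{2s_n^2S_n+2s_na_n}=\frac{ih\,t'(p_n)}{g(t_n)}+O(h^3),\tag{5.1}$$

and $1/\Sigma_n$ is analytic at $h=0$.

Let $\Delta_n=X_n-X_{n-1}$, and let $Q[X_n,X_{n-1}]$ be the divided difference of the polynomial (2.3). We have

$$B_n(X_n)-B_n(X_{n-1})=\Delta_n\Sigma_n,\qquad Q[X_n,X_{n-1}]=\Sigma_n\big(B_n(X_n)+B_n(X_{n-1})-2\gamma_n\big).$$

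Therefore (2.8) can be written as

$$\frac{\mathcal E_n}{\Sigma_n^2}=\left(\Delta_n\Sigma_n+\frac{Q[X_n,X_{n-1}]}{\Sigma_n}\right)^2-4Q(X_n,Y_n).$$

If $\sigma_n=\sigma(t_n)$ for an analytic function $\sigma$, then $X_n\to\sigma'$, $Y_n\to t\sigma'-\sigma$ and $\Delta_n=h\,t'\sigma''+O(h^2)$. By (5.1),

$$\frac{\mathcal E_n}{\Sigma_n^2}\ \longrightarrow\ -\,g^2(\sigma'')^2-4T(\sigma',\,t\sigma'-\sigma).$$

Thus *equation (2.7) tends to the master equation (1.1), for every $T$*.

The solutions converge as well. By (2.5) and the identities above, the map (2.4) satisfies

$$X_n-X_{n-1}=-\frac{w_n+w_{n-1}}{\Sigma_n},\qquad Y_n-Y_{n-1}=t_n\Delta_n,\qquad w_n-w_{n-1}=-\frac{Q[X_n,X_{n-1}]}{\Sigma_n}.$$

By (5.1) and the implicit function theorem, this is a one-step scheme which is analytic at $h=0$. It is consistent with the system

$$\frac{dX}{dt}=-\frac{2iw}{g},\qquad \frac{dY}{dt}=t\,\frac{dX}{dt},\qquad \frac{dw}{dt}=-\frac{i\,(T_X+tT_Y)}{g},\qquad w^2=T .$$

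For $\sigma=tX-Y$ this system gives $\sigma'=X$ and $\sigma''=-2iw/g$, and hence (1.1). The standard convergence theorem for one-step methods now applies. If the initial data converge, the orbits converge uniformly on any compact part of the segment along which the limiting solution stays regular.

The form $G$ has disappeared in the limit, and $T$ is not rescaled. With $G=X^2Y^2$, we conclude that (4.8) with $\varepsilon=\frac i2\log q$ tends to Okamoto's equation as $q\to1$, with the same four constants $A_1,\dots,A_4$. With $G$ and $T$ generic, we obtain a direct limit from the elliptic Painlevé equation to (1.1).

## 6. Conclusion and discussion

We have derived a second-order second-degree difference equation, (2.7), which discretises the whole of the Cosgrove–Scoufis master equation. Its generic member is a σ-form of the elliptic Painlevé equation. Its member (4.8) is a $q$-analogue of Okamoto's equation. Both have $2\times2$ Lax pairs.

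It is useful to compare the parameter count with that of [10]. In the notation of that paper, the second-degree equation contains $a,b,c$ only through $b/a$ and $c/a$, where $a$ is the independent variable. It is also unchanged when $X$ and $1/\gamma$ are multiplied by a constant at even steps and divided by it at odd steps. Only the two combinations $b/c$ and $\gamma\tilde\gamma$ therefore remain, against four for (4.8) and eight for (2.7). The dependent variable in [10] is of a different kind, and we do not claim that the equation found there is a special case of (2.7).

The integrability of second-degree difference equations was questioned in [21] (see also the discussion in [10]). Our results concern the root selected by (2.9). Since (2.7) is unchanged by $s_n\mapsto-s_n$, other choices of root amount to exchanging $P_n$ and $P_n^*$ at some steps. This in general destroys the arithmetic progression (2.1) that was used in the third step of section 4, and we make no claim about those branches.

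Two questions remain. One is to match the degenerations of the quartic with all the types in Sakai's list, including the precise relation between (4.8) and the Jimbo–Sakai equation [12]. The other is whether the discrete Garnier systems have scalar second-degree forms, which would extend (2.7) to a hierarchy.

## Appendix

Here we prove (4.2) and (4.3). We drop the index $n$ from $e_n$, $f_n$, $\kappa_n$ and $\boldsymbol C^n$.

Let $\Gamma(x,X)=K(x;X,t_nX-\sigma_n)$. Its discriminant with respect to $x$ is four times the quartic (2.3), which has four distinct roots for generic $\sigma_n$. So $\Gamma=0$ is a smooth curve of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$, and the map $(u,X)$ identifies it with $\Gamma_n$. In these coordinates

$$R_n=(u_n,X_n),\qquad R_{n-1}=(u_{n-1},X_{n-1}),\qquad P_n=(f,\infty),\qquad P_n^*=(e,\infty).$$

Consider the following forms of bidegree $(1,1)$:

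$$\alpha_1=(x-e)(X-X_n),\quad \beta_1=x-u_n,\qquad \alpha_2=(x-f)(X-X_{n-1}),\quad \beta_2=x-u_{n-1}.$$

The pencil spanned by $\alpha_1,\beta_1$ has the two simple base points $R_n$ and $P_n^*$. The pencil spanned by $\alpha_2,\beta_2$ has the two simple base points $R_{n-1}$ and $P_n$. Each therefore cuts out a linear system of degree two on $\Gamma_n$, and by (2.4) the two systems belong to the same divisor class.

On a curve of genus one, a complete linear system of degree two is a pencil. Hence $\alpha_1/\beta_1$ and $\alpha_2/\beta_2$ are related on $\Gamma_n$ by a Möbius transformation. In other words, some nontrivial linear combination of $\alpha_1\alpha_2$, $\alpha_1\beta_2$, $\beta_1\alpha_2$ and $\beta_1\beta_2$ vanishes on $\Gamma_n$.

This combination is not the zero polynomial, because the two pencils have different base points. It has bidegree $(2,2)$, so it is a multiple of $\Gamma$. Only $\alpha_1\alpha_2$ contains $X^2$, and comparing coefficients gives

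$$\Gamma=\kappa\,\big[\alpha_1\alpha_2-C_{22}\,\alpha_1\beta_2-C_{11}\,\beta_1\alpha_2+C_0\,\beta_1\beta_2\big]\tag{A.1}$$

for some constants $C_{11}$, $C_{22}$ and $C_0$. Put $C_{21}=1$ and $C_{12}=C_{11}C_{22}-C_0$, so that $C_0=\det\boldsymbol C$. Then

$$\Gamma=\kappa\det\begin{pmatrix}\alpha_1-C_{11}\beta_1&-C_{12}\beta_1\\-C_{21}\beta_2&\alpha_2-C_{22}\beta_2\end{pmatrix}.$$

Dividing the rows by $x-e$ and $x-f$ gives (4.2).

Finally, put $x=e$ in (A.1) and use $\kappa(f-e)=2s_n$. This gives

$$\Gamma(e,X)=(e-u_n)\big[\,2s_nC_{11}(X-X_{n-1})+\kappa\,(e-u_{n-1})\det\boldsymbol C\,\big],$$

from which the first and third formulae of (4.3) follow. Putting $x=f$ gives the second.
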